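\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MaxSP}{\mathsf{MaxSP}}
\newcommand{\MinSP}{\mathsf{MinSP}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Hbox}{H_{\mathrm{box}}}
\newcommand{\Hand}{H_{\mathrm{and}}}
\newcommand{\Hdeg}{H_{\mathrm{deg}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{A Complete Classification of the Approximability of\\ First-Order Optimization Problems}
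\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classes $\MaxSP_k$ and $\MinSP_k$ collect the problems of optimizing $\#\{y:\phi(x_1,\dots,x_k,y)\}$ over $x_1,\dots,x_k$, for a quantifier-free formula $\phi$. On structures of size $m$, exhaustive search solves them in time $O(m^k)$. Bringmann, Cassis, Fischer and K\"unnemann (ICALP'22) sorted the \emph{graph} formulas into four regimes of approximability in time $O(m^{k-\delta})$, with one case unresolved. The Sparse MAX-3-SAT hypothesis behind their theorem has since been refuted. What is the correct classification?

We answer this question for all formulas, with any number of relations of any arity. A finite test on $\phi$ selects one of three outcomes:
\begin{itemize}
\item an exact algorithm,
\item an approximation scheme, but no efficient one, or
\item only polynomial factors (maximization) or no approximation (minimization).
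\end{itemize}
The algorithms are deterministic and unconditional. In particular, Maximum and Minimum Exact-3-Cover have approximation schemes, which settles an open problem of Bringmann et al. The lower bounds, taken together, are equivalent to the low-dimensional $k$-Orthogonal Vectors hypothesis. With no hypothesis at all, every problem in these classes that has a constant-factor approximation also has a randomized approximation scheme. Our main tool computes thin $k$-wise matrix products of inner dimension $D$ in time $O(D^\eta)$ per entry, for every $\eta>0$.
\end{abstract}

\section{Introduction}

Many basic problems ask for the best $k$-tuple among $k$ lists of objects. Examples are Nearest and Furthest Neighbor, Maximum Inner Product, Maximum $k$-Cover and the optimization versions of $k$-XOR. For each of them we would like to know how much accuracy must be given up to beat exhaustive search by a polynomial factor. For Boolean constraint satisfaction, the analogous question about polynomial time is addressed by classification theorems~\cite{Cre95,KSTW00}, which read the answer off the constraints.

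\paragraph{First-Order Optimization}
Bringmann, Cassis, Fischer and K\"unnemann~\cite{BCFK21,BCFK22} brought this program to polynomial-time problems. Their class $\MaxSP_k$ consists of the problems
\[
 \max_{x_1,\dots,x_k}\#\{y:\phi(x_1,\dots,x_k,y)\}
\]
with $\phi$ quantifier-free, and $\MinSP_k$ is its minimization counterpart. The main theorem of~\cite{BCFK22} treats \emph{graph formulas}, which use a single binary relation. Under the Sparse MAX-3-SAT hypothesis, the best guarantee in time $O(m^{k-\delta})$ is exact optimization (regime R1), an approximation scheme (R2), a fixed constant factor (R3), or at best a polynomial factor (R4).

The regimes are described by two parameters $\Hand\le\Hdeg\le k$. Approximation schemes are given for $\Hand\le1$ and conditionally ruled out for $\Hand\ge3$. The case $\Hand=2$, $\Hdeg\ge 3$ is left open, with Exact-3-Cover as the concrete challenge. So is the extension beyond graph formulas.

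\paragraph{The Current State}
The Sparse MAX-3-SAT hypothesis is false. This follows from the recent refutations of the Exponential Time Hypothesis~\cite{Claude26,OpenAI26}, and also from those of the Hyperclique hypothesis~\cite{ALPPW26,CIMY26,Fis26}. Through a reduction in~\cite{BCFK22}, the hyperclique algorithms of~\cite{ALPPW26,Fis26} optimize every graph formula with $\Hdeg<k$ exactly. For the range $2\le\Hand<\Hdeg=k$, we know of neither an approximation scheme nor any remaining evidence against one. We also know of no classification of general formulas.

\subsection{Our Results}

We associate with every formula $\psi$ a parameter $\Hbox(\psi)\in\{0,1,2\}$, computable from its truth table (Definition~\ref{def:box}). We keep the regime names of~\cite{BCFK22}.

\begin{theorem}[Classification]\label{thm:main}
Let $k\ge2$ and let $\psi$ be any formula in $\MaxSP_k$ or $\MinSP_k$.
\begin{description}
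\item[R1] If $\Hbox(\psi)=0$, then $\psi$ has an exact $O(m^{k-\delta})$-time algorithm for some $\delta>0$.
\item[R2] If $\Hbox(\psi)=1$, then for each $\eps>0$ there is a $\delta>0$ such that $\psi$ has a $(1+\eps)$-approximation in time $O(m^{k-\delta})$. No single $\delta>0$ works for all $\eps$.
\item[R4] Let $\Hbox(\psi)=2$. For maximization, for each $\eps>0$ there is a $\delta>0$ such that $\psi$ has an $m^\eps$-approximation in time $O(m^{k-\delta})$, and no single $\delta>0$ works for all $\eps$. For minimization, no $O(m^{k-\delta})$-time algorithm with $\delta>0$ decides whether the optimum is zero.
\end{description}
All algorithms are deterministic and unconditional. The negative statements hold, even for randomized algorithms, under the low-dimensional $k$-OV hypothesis.
\end{theorem}

For graph formulas, $\Hbox=0$ means $\Hdeg<k$, and $\Hbox=2$ means $\Hand=k$. Thus approximation schemes extend from $\Hand\le1$ to the whole range $\Hand<k$. Table~\ref{tab:examples} shows some examples. Regime R3 does not occur in Theorem~\ref{thm:main}, and its absence needs no hypothesis.

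\begin{theorem}[Regime R3 is Empty]\label{thm:collapse}
Let $k\ge2$. If a problem in $\MaxSP_k$ or $\MinSP_k$ has a constant-factor approximation in time $O(m^{k-\delta})$ for some $\delta>0$, then it has a randomized approximation scheme.
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{|llccc|}
\hline
Problem & Condition on $y$ & In~\cite{BCFK22} & $\Hbox$ & Here\\
\hline
Max/Min Exact-3-Cover & exactly one $x_i[y]$ is $1$ & R2 or R3 & 1 & R2\\
Max $k$-Agreement, even $k\ge4$ & $x_1[y]=\dots=x_k[y]$ & R3 & 1 & R2\\
Min $k$-Agreement, even $k\ge4$ & $x_1[y]=\dots=x_k[y]$ & R4 & 1 & R2\\
Max/Min $k$-Agreement, odd $k\ge5$ & $x_1[y]=\dots=x_k[y]$ & R3/R4 & 0 & R1\\
Max/Min Zero-Sum, $k\ge p$ & $\sum_i x_i[y]=0$ in $\F_p$ & -- & 1 & R2\\
Max/Min Zero-Sum, $k<p$ & $\sum_i x_i[y]=0$ in $\F_p$ & -- & 2 & R4\\
\hline
\end{tabular}
\caption{Examples, verified in Appendix~\ref{app:examples}. The first four rows concern bit-vectors, and $p$ is an odd prime. The fourth row already follows from~\cite{BCFK22} together with~\cite{ALPPW26,Fis26}.}\label{tab:examples}
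\end{table}

A multiplicative approximation detects whether the optimum is zero. Theorem~\ref{thm:main} therefore also classifies $\exists^k\forall$ model-checking, which Bringmann, Fischer and K\"unnemann~\cite{BFK19} studied for graph formulas.

\begin{corollary}[Model-Checking]
Let $k\ge2$ and $\psi=\min_{x_1,\dots,x_k}\#_y\,\phi$. If $\Hbox(\psi)\le1$, then $\exists x_1\dots\exists x_k\forall y\,\neg\phi$ can be decided in deterministic time $O(m^{k-\delta})$ for some $\delta>0$. Otherwise it cannot, unless the low-dimensional $k$-OV hypothesis fails.
\end{corollary}

\paragraph{On the Hypothesis}
The low-dimensional $k$-OV hypothesis is a consequence of SETH~\cite{Wil05}, so the failure of SETH does not refute it. To our knowledge it remains open. No weaker assumption suffices for Theorem~\ref{thm:main}:

\begin{theorem}[The Hypothesis is Necessary]\label{thm:necessary}
Let $k\ge2$. If the low-dimensional $k$-OV hypothesis fails, then Minimum $k$-XOR, which has $\Hbox=1$, has a randomized approximation scheme in which $\delta$ does not depend on $\eps$.
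\end{theorem}

\paragraph{On Thin Products}
Our algorithms rest on the following result. Here $x_{-t}$ is the tuple $x$ without its $t$-th entry.

\begin{theorem}[Thin Products]\label{thm:thin}
For all $h\ge1$ and $\eta>0$ there is a constant $C$ with the following property. Let $D\ge2$, let $n_1,\dots,n_h\ge D^C$ and put $N=n_1\cdots n_h$. Given integer arrays $A_1,\dots,A_h$, the $N$ numbers
\[
 \sum_{r=1}^{D}\prod_{t=1}^{h}A_t(x_{-t})[r],\qquad x\in[n_1]\times\dots\times[n_h],
\]
can be computed deterministically with $O(ND^\eta)$ operations. If the inputs have $\ell$ bits, all intermediate integers have $O(\ell+\log N)$ bits.
\end{theorem}

For $h=2$ this is known from Coppersmith's rectangular matrix multiplication~\cite{Cop82}. For $h\ge3$, applying the $h$-wise product algorithm of~\cite{ALPPW26} to cubes of side $D$ costs $D^{1-\eps_h}$ per entry, for a small fixed $\eps_h>0$. Our schemes need an exponent arbitrarily close to $0$.

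\subsection{Further Related Work}

\paragraph{Algebraic Algorithms}
Alman and Vassilevska Williams~\cite{AV26} refuted the 3SUM and APSP hypotheses by computing selected entries of a thin matrix product; see~\cite{KL26} for a simplified proof. They use an identity of Sch\"onhage~\cite{Sch81} to split the work into private and widely shared multiplications. Our Lemma~\ref{lem:step} adapts this idea from inner products to entrywise products. The hyperclique algorithms~\cite{ALPPW26,Fis26} are also close in spirit: they pass to signed sums in which the factors depend on different indices, and they reduce to lower arity. Our proof of Theorem~\ref{thm:thin} is self-contained and uses none of these results.

\paragraph{Approximation in P}
Summing a low-error test over small groups, and saving randomness by expander walks, follow work on offline nearest neighbors~\cite{ACW16,ACW20}. Our choice of reference tuples for minimization was inspired by the triangle decomposition of Chan, Vassilevska Williams and Xu~\cite{CVX23}. The reductions in Appendix~\ref{app:vector} follow~\cite{GIKW19,BCFK21,BCFK22}. Appendix~\ref{app:converse} builds on the reductions to OV of Chen and Williams~\cite{CW19}. The lower bounds come from distributed PCPs~\cite{ARW17,Rub18,Chen18,KLM19} and are routine extensions of those in~\cite{BCFK22}.

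\section{Preliminaries}

We identify a set $S\subseteq[k]=\{1,\dots,k\}$ with its characteristic vector. A function $\beta:\{0,1\}^k\to\{0,1\}$ has \emph{full degree} if its real multilinear extension has degree $k$, that is, if $\sum_S(-1)^{|S|}\beta(S)\ne0$. We use the word RAM with logarithmic word size, and $\tilde O$ suppresses polylogarithmic factors. Throughout, $k\ge2$. Hidden constants, also in exponents, may depend on the formula and on the accuracy $\eps$, which we take to be rational.

\subsection{\texorpdfstring{$\MaxSP_k$ and $\MinSP_k$}{MaxSP and MinSP}}

A structure has disjoint nonempty sets of objects $X_1,\dots,X_k,Y$ and a fixed number of relations of fixed arities, each given as a list of records. Its size $m$ counts objects and records. For a quantifier-free formula $\phi$ and $x\in X_1\times\dots\times X_k$, let
\[
 \Val(x)=\#\{y\in Y:\phi(x_1,\dots,x_k,y)\}.
\]
For $\psi=\max_x\#_y\,\phi$ or $\psi=\min_x\#_y\,\phi$, the problem $\Opt(\psi)$ asks for the largest or smallest value $\OPT$. The \emph{baseline algorithm}~\cite{BCFK21} solves any such problem with $j\ge1$ optimized variables in time $O(m^j)$.

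A \emph{$c$-approximation} is a number in $[\OPT/c,\OPT]$ for maximization and in $[\OPT,c\cdot\OPT]$ for minimization. An \emph{approximation scheme} provides, for each $\eps>0$, a $(1+\eps)$-approximation in time $O(m^{k-\delta})$ with $\delta=\delta(\eps)>0$. It is \emph{efficient} if $\delta$ is independent of $\eps$.

\subsection{Orthogonal Vectors}

Given $k$ lists of $n$ vectors in $\{0,1\}^d$, the $k$-OV problem asks whether some tuple has inner product $\sum_y x_1[y]\cdots x_k[y]=0$. The $k$-MaxIP problem asks for the largest inner product.

\begin{hypothesis}[Low-Dimensional $k$-OV]\label{hyp:ov}
There is no $\delta>0$ such that, for every constant $c$, $k$-OV in dimension $c\log n$ has a randomized $O(n^{k-\delta})$-time algorithm.
\end{hypothesis}

\section{Technical Overview}

We define the parameter, state the components of Theorem~\ref{thm:main} and explain their proofs. The full proofs are in the appendix.

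\subsection{Box Hardness}

Sort the atoms of $\phi$ by the variables they contain. An atom with two distinct variables $x_i,x_j$ is \emph{crossing}. The truth values of the atoms containing only $x_i$ form the \emph{color} of $x_i$, and likewise for $y$. The truth values of the atoms containing exactly $x_i$ and $y$ form a \emph{letter} $x_i[y]$ from a finite alphabet $\Sigma_i$. The all-false letter is denoted by $0$. Equality atoms are constants, because the parts are disjoint.

Setting the crossing atoms to false and fixing all $k+1$ colors turns $\phi$ into a function $f:\Sigma_1\times\dots\times\Sigma_k\to\{0,1\}$. We call these functions the \emph{tables} of $\psi$.

\begin{definition}[Box Hardness]\label{def:box}
A \emph{box} of $\psi$ is a function $\beta(z)=f(a_1^{z_1},\dots,a_k^{z_k})$ on $\{0,1\}^k$, where $f$ is a table and $a_i^0,a_i^1\in\Sigma_i$ are letters, not necessarily distinct. Set $\Hbox(\psi)=2$ if some box has exactly one satisfying assignment. Otherwise, set $\Hbox(\psi)=1$ if some box has full degree, and $\Hbox(\psi)=0$ if none has.
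\end{definition}

A graph formula over the atoms $E(x_i,y)$ and $E(x_i,x_j)$, $i\ne j$, has one table $\psi_0$ on $\{0,1\}^k$. Each box either is $\psi_0$ with some inputs negated, or ignores an input. In the latter case it has an even number of satisfying assignments and degree below $k$. So $\Hbox=2$ exactly if $\psi_0$ has one satisfying assignment ($\Hand=k$), and $\Hbox=0$ exactly if $\psi_0$ has degree below $k$ ($\Hdeg<k$).

Boxes arise when we compare a tuple $x$ with a \emph{reference} tuple $\hat x$. For $S\subseteq[k]$, let $x^S$ have entry $\hat x_i$ for $i\in S$ and entry $x_i$ for $i\notin S$. Once crossing atoms are removed and colors fixed, the contribution of any $y$ to the $2^k$ tuples $x^S$ is a box.

\subsection{Exact Optimization}

We describe our algorithms by \emph{number-on-forehead protocols}, in which player $i$ sees $x_{-i}$. Suppose a protocol uses $O(\log s)$ bits of communication and randomness, where $s$ is a small power of the list length. Theorem~\ref{thm:thin} then sums its acceptance probability over groups of $s^{O(1)}$ tuples at an amortized cost of $O(s)$ per group (Lemma~\ref{lem:sums}). The constant in $O(\log s)$ may be arbitrarily large, because $\eta$ may be arbitrarily small.

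\begin{theorem}[Exact Optimization]\label{thm:exact}
If $\Hbox(\psi)=0$, then $\Opt(\psi)$ has a deterministic $O(m^{k-\delta})$-time algorithm for some $\delta>0$.
\end{theorem}

Here $\Val(x)$ is an alternating sum of the values $\Val(x^S)$ with $S\neq\emptyset$. Each of these is known to some player.

\subsection{Approximation}

Now let $\Hbox(\psi)\le1$. A coordinate $y$ that counts for $x$ also counts for some $x^S$ with $S\ne\emptyset$, so some player notices it. If two players notice a coordinate, they jointly know all its letters. If only one does, the box condition forces it to count for $x$. By sampling coordinates, the players can thus estimate $\Val(x)$ up to an error $\eps\Lambda$, where $\Lambda$ bounds the values $\Val(x^S)$ for $S\ne\emptyset$. It remains to find references for which $\Lambda$ is small.

\subsubsection{Maximization}

For maximization any reference will do, since no value exceeds $\OPT$.

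\begin{theorem}[Approximation -- Maximization]\label{thm:max}
Let $\psi\in\MaxSP_k$.
\begin{itemize}
\item If $\Hbox(\psi)\le1$, then $\Opt(\psi)$ has a deterministic approximation scheme.
\item In any case, for each $\eps>0$ there is a deterministic $m^\eps$-approximation in time $O(m^{k-\delta})$ for some $\delta>0$.
\end{itemize}
\end{theorem}

\subsubsection{Minimization}

For minimization, a fixed reference may give $\Lambda\gg\OPT$. We let the players choose the reference one entry at a time from small sets $R_1,\dots,R_k$, each making $\Lambda$ as small as they can. A greedy construction of these sets ensures that few tuples have value noticeably below their own $\Lambda$. We list those tuples. If the optimum is not among them, then a tuple with an entry from some $R_i$ is nearly optimal.

\begin{theorem}[Approximation -- Minimization]\label{thm:min}
If $\psi\in\MinSP_k$ and $\Hbox(\psi)\le1$, then $\Opt(\psi)$ has a deterministic approximation scheme.
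\end{theorem}

\subsection{Lower Bounds}

Any box of $\psi$ can be imposed on all coordinates of an instance. This transfers the known lower bounds for bit-vectors.

\begin{theorem}[Hardness of Approximation]\label{thm:hard}
Assume Hypothesis~\ref{hyp:ov} and let $\delta>0$. No randomized $O(m^{k-\delta})$-time algorithm
\begin{enumerate}
\item decides whether $\OPT=0$, if $\psi\in\MinSP_k$ and $\Hbox(\psi)=2$;
\item computes an $m^\eps$-approximation for a suitable $\eps=\eps(\delta)>0$, if $\psi\in\MaxSP_k$ and $\Hbox(\psi)=2$;
\item computes a $(1+\eps)$-approximation for a suitable $\eps=\eps(\delta)>0$, if $\Hbox(\psi)\ge1$.
\end{enumerate}
\end{theorem}

\subsection{Proving the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Hbox(\psi)=0$, apply Theorem~\ref{thm:exact}. If $\Hbox(\psi)=1$, Theorem~\ref{thm:max} or~\ref{thm:min} gives the scheme, and item~3 of Theorem~\ref{thm:hard} excludes an efficient one. If $\Hbox(\psi)=2$, use the second part of Theorem~\ref{thm:max} and items~1 and~2 of Theorem~\ref{thm:hard}.
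\end{proof}

\section{Discussion and Open Problems}

The classification covers every formula of both classes. Its lower bounds remain conditional, and by Theorem~\ref{thm:necessary} proving them amounts to proving Hypothesis~\ref{hyp:ov}. The savings $\delta$ are extremely small, since each increase of $h$ costs one more exponential in our constant $C$ in Theorem~\ref{thm:thin}.

\begin{openproblem}
Does every problem in R2 have a $(1+\eps)$-approximation in time $O(m^{k-\eps^{O(1)}})$, as Nearest Neighbor does?
\end{openproblem}

\begin{openproblem}
Would a refutation of Hypothesis~\ref{hyp:ov} give efficient approximation schemes for all of R2?
\end{openproblem}

\appendix
\section*{Appendix}

Appendix~\ref{app:examples} verifies the examples. Appendix~\ref{app:vector} reduces general structures to vectors, and Appendix~\ref{app:thin} proves Theorem~\ref{thm:thin}. Appendices~\ref{app:exact}--\ref{app:min} contain the algorithms and Appendix~\ref{app:hard} the lower bounds. Appendix~\ref{app:converse} proves Theorems~\ref{thm:collapse} and~\ref{thm:necessary}.

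\section{Examples}\label{app:examples}

Exact-3-Cover has three satisfying assignments, all of odd weight, so $\Hbox=1$. The same argument applies to $k$-XOR, with $2^{k-1}$ assignments. The two satisfying assignments of $k$-Agreement have equal parity exactly if $k$ is even. Hence $\Hbox=1$ for even $k$ and $\Hbox=0$ for odd $k$.

For Zero-Sum, we read $\lceil\log_2p\rceil$ binary relations as a number modulo $p$. If $k<p$, the letters $0,1$ give a box satisfied only by $0^k$. If $k\ge p$, every box has the form $1-\ell(z)^{p-1}$ with $\ell$ affine, so its degree over $\F_p$ is below $k$. It therefore cannot have exactly one satisfying assignment. On the other hand, the $k$-th finite difference of the real indicator of $0\in\F_p$ is nonzero at some point $a$: differencing multiplies each nontrivial Fourier coefficient by a nonzero number. The letter pairs $(a,a+1),(0,1),\dots,(0,1)$ then give a box of full degree.

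\section{Vector Optimization Problems}\label{app:vector}

\begin{definition}[Vector Instance]
A \emph{vector instance} of $\psi$ has a set $Y$ of $d$ coordinates, a table $f_y$ of $\psi$ for each $y\in Y$, and lists $X_1,\dots,X_k$, where $X_i$ consists of $n$ vectors from $\Sigma_i^Y$. We put
\[
 U(x)=\{y\in Y:f_y(x_1[y],\dots,x_k[y])=1\},\qquad \Val(x)=|U(x)|.
\]
The instance has \emph{weight} $\Delta$ if every vector has at most $\Delta$ nonzero letters.
\end{definition}

An instance of weight $\Delta$ is stored sparsely. We list the nonzero letters and the tables of their at most $kn\Delta$ coordinates. For each table we also store how many further coordinates use it; these numbers are $n^{O(1)}$. Let $Y_1=\{y:f_y(0,\dots,0)=1\}$ and $V_0=|Y_1|$. Then $\Val(x)$ can be computed in time $O(\Delta^2)$, and
\begin{equation}\label{eq:base}
 |\Val(x)-V_0|\le k\Delta .
\end{equation}

The next two reductions are deterministic. They also apply to randomized algorithms, after the usual error reduction by taking medians.

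\begin{lemma}[Reduction to Small Weight]\label{lem:sparse}
Let $\gamma,\delta>0$ and let $c(\cdot)\ge1$ be nondecreasing. If vector instances of $\psi$ of weight $n^\gamma$ can be $c(n)$-approximated in time $O(n^{k-\delta})$, then $\Opt(\psi)$ can be $c(m)$-approximated in time $O(m^{k-\delta'})$ for some $\delta'>0$.
\end{lemma}
\begin{proof}
We may assume $\gamma\le1/2$. Put $n=\lceil m^{1/(2k+2)}\rceil$ and $\Delta=n^\gamma$. Only $O(m/\Delta)$ objects of $X_1\cup\dots\cup X_k$ occur in more than $\Delta$ records. We fix each of them in turn and run the baseline algorithm on the other $k-1$ variables. This takes time $\tilde O(m^k/\Delta)$, and we then disregard these objects.

Any remaining tuple can be evaluated in time $\tilde O(\Delta)$. Indeed, we inspect the $O(\Delta)$ objects $y$ that share a record with one of its entries. For the other $y$, the truth of $\phi$ depends only on their color, so precomputed color counts suffice.

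Split each $X_i$ into $O(m/n)$ groups of at most $n$ objects of equal color. A \emph{cell} is a product of $k$ groups, one from each part. It is \emph{dirty} if some record meets two of its groups, which we can test in time $\tilde O(n\Delta)$. There are $O(m^{k-1})$ dirty cells. Evaluating all their tuples takes time $\tilde O(m^{k-1}n^k\Delta)\le\tilde O(m^{k-1/2})$.

In any other cell all crossing atoms are false. After padding its groups with duplicates, such a cell is a vector instance of weight $\Delta$, which we can write down in time $\tilde O(n\Delta)$. Approximating all these instances takes time $\tilde O((m/n)^k(n^{k-\delta}+n^{3/2}))$. We return the best number obtained.
\end{proof}

\begin{lemma}[Reduction to Small Dimension]\label{lem:dense}
Suppose that for each $\eps>0$ there are $\gamma,\delta>0$ such that vector instances of $\psi$ with $d\le n^\gamma$ can be $(1+\eps)$-approximated in time $O(n^{k-\delta})$. Then $\Opt(\psi)$ has an approximation scheme.
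\end{lemma}
\begin{proof}
Let $\eps\le1/6$ and assume $\gamma\le1/2$. By Lemma~\ref{lem:sparse}, it suffices to $(1+6\eps)$-approximate instances of weight $\Delta=n^{\gamma/7}$. If $V_0\ge k\Delta/\eps$, then by~\eqref{eq:base} we may return $V_0-k\Delta$ for maximization and $V_0+k\Delta$ for minimization. So assume $V_0<k\Delta/\eps$.

Number the listed coordinates by distinct positive integers up to $kn\Delta$. Let $J=\lceil(k\Delta)^3\log_2(kn\Delta)/\eps\rceil$. We build a new instance with one block of coordinates for each of the first $J$ primes $p$. The block contains a copy of $Y_1$. It also contains a coordinate with table $f$ for each residue $\rho$ modulo $p$ and each table $f$ with $f(0,\dots,0)=0$. On this coordinate, $x_i$ gets the letter $x_i[y]$, where $y$ is the least coordinate with $f_y=f$, $y\equiv\rho\pmod p$ and $x_i[y]\ne0$. If there is no such $y$, it gets $0$. The new dimension is $\tilde O(\Delta^6)\le n^\gamma$ for large $n$.

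Fix a tuple $x$. Its vectors are nonzero on at most $k\Delta$ coordinates. If these are distinct modulo $p$, the block of $p$ contributes exactly $\Val(x)$. This fails for at most $(k\Delta)^2\log_2(kn\Delta)$ primes, and each of their blocks is off by at most $k\Delta$. Hence the new optimum is within $\eps J$ of $J\cdot\OPT$.

Let $V$ be a $(1+\eps)$-approximation of the new optimum. For maximization return $\lceil V/J-\eps\rceil$, and for minimization return $\lfloor V/J+\eps\rfloor$. Both are $0$ if $\OPT=0$. If $\OPT\ge1$, they lie in $[(1-3\eps)\OPT,\OPT]$ and $[\OPT,(1+4\eps)\OPT]$, respectively.
\end{proof}

\section{Thin Products}\label{app:thin}

Write $u\circ v$ for the entrywise product. We prove Theorem~\ref{thm:thin} by merging two arrays at a time, using the following lemma.

\begin{lemma}[Dictionary]\label{lem:dict}
For all $0<\eta\le1$ and $b\ge1$ there is a constant $c$ with the following property. Let $D\ge2$ and $n_1,n_2\ge D^c$. Given $u_1,\dots,u_{n_1},v_1,\dots,v_{n_2}\in\Z^D$, we can compute with $O(n_1n_2D^\eta)$ operations
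\begin{itemize}
\item a \emph{dictionary} $w_1,\dots,w_G\in\Z^D$ with $G=O(n_1n_2/D^b)$, and
\item for each $(i,j)$, an expression for $u_i\circ v_j$ as an integer linear combination of $O(D^\eta)$ dictionary vectors.
\end{itemize}
The number $G$ and the dictionary indices used for $(i,j)$ do not depend on the entries of the input vectors.
\end{lemma}

\subsection{The Sharing Step}

Let $q\ge2$ and $L\ge q^6$ be integer constants, and put $M=Lq^{2(L-1)}$. Let $D=q^p$, and index vector entries by strings of $p$ digits from $[q]$. A \emph{task} of size $n_1\times n_2$ consists of a mask $\mu\in\{-1,0,1\}^D$ and vectors $u_1,\dots,u_{n_1},v_1,\dots,v_{n_2}\in\Z^D$. Its \emph{products} are the vectors $\mu\circ u_i\circ v_j$. It has \emph{shape} $(P,Q)$, for $P,Q\subseteq[p]$, if each $u_i[r]$ depends only on the digits of $r$ at positions in $P$, and each $v_j[r]$ only on those in $Q$.

\begin{lemma}[Sharing Step]\label{lem:step}
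Consider a task of shape $(P,Q)$ whose sizes $n_1,n_2$ are multiples of $M$. Let $I,J\subseteq[p]$ be disjoint with $|I|\in\{1,2\}$ and $|J|=1$. Put
\[
 P'=(P\setminus I)\cup J,\qquad Q'=(Q\setminus J)\cup I .
\]
With $O((n_1+n_2)D)$ operations we can construct the following tasks of size $n_1/M\times n_2/M$:
\begin{itemize}
\item $M^2$ tasks of each of three \emph{private} kinds, of shapes $(P',Q)$, $(P,Q')$ and $(P',Q')$;
\item at most $M^2q^6/L$ \emph{shared} tasks, of shape $(P\setminus(I\cup J),\,Q\setminus(I\cup J))$.
\end{itemize}
Each product of the given task is the sum of one product of each private kind and at most $q^3$ shared products. The choice of these products does not depend on the entries.
\end{lemma}
\begin{proof}
First let $n_1=n_2=M$. Put $\cA=[q]^I$ and $\cB=[q]^J$. Write an index as $r=(a,b,\rho)$, with $a\in\cA$, $b\in\cB$ and $\rho$ the remaining digits. Partition the $u$-vectors into sets of size $|\cB|^{L-1}$ and the $v$-vectors into sets of size $|\cA|^{L-1}$. This partitions the pairs $(i,j)$ into rectangles. Their number is a multiple of $L$, so we can arrange them in \emph{bundles} of $L$ rectangles.

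Fix a bundle. Name the vectors of its $\ell$-th rectangle $u^\ell_{\beta'}$ for $\beta'\in\cB^{[L]\setminus\{\ell\}}$, and $v^\ell_{\alpha'}$ for $\alpha'\in\cA^{[L]\setminus\{\ell\}}$. For $\alpha\in\cA^L$ and $\beta\in\cB^L$ define
\[
 \bar u_{\alpha,\beta}[\rho]=\sum_{t=1}^L u^t_{\beta_{-t}}[\alpha_t,\beta_t,\rho],\qquad
 \bar v_{\alpha,\beta}[\rho]=\sum_{t=1}^L v^t_{\alpha_{-t}}[\alpha_t,\beta_t,\rho].
\]
We regard these as vectors in $\Z^D$ that ignore the digits in $I\cup J$.

Consider a pair $u=u^\ell_{\beta'}$, $v=v^\ell_{\alpha'}$. Let $\alpha(a)$ be $\alpha'$ with $a$ inserted at position $\ell$, and let $\beta(b)$ be $\beta'$ with $b$ inserted there. In $\bar u_{\alpha(a),\beta(b)}[\rho]$, the term $t=\ell$ is $u[a,b,\rho]$, and no other term depends on $a$. In $\bar v_{\alpha(a),\beta(b)}[\rho]$, the term $t=\ell$ is $v[a,b,\rho]$, and no other term depends on $b$. Calling the sums of the other terms $u'$ and $v'$, we have
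\[
 \bar u_{\alpha(a),\beta(b)}[\rho]=u[a,b,\rho]+u'[b,\rho],\qquad
 \bar v_{\alpha(a),\beta(b)}[\rho]=v[a,b,\rho]+v'[a,\rho].
\]
Here $u'$ depends only on the digits in $P'$, and $v'$ only on those in $Q'$. Let $\mathbf 1_{a,b}$ indicate the indices of the form $(a,b,\rho)$. Multiplying the two equations gives
\begin{equation}\label{eq:share}
 u\circ v=\sum_{a\in\cA,\,b\in\cB}\mathbf 1_{a,b}\circ\bar u_{\alpha(a),\beta(b)}\circ\bar v_{\alpha(a),\beta(b)}\;-\;u'\circ v\;-\;u\circ v'\;-\;u'\circ v'.
\end{equation}

For each pair we create the private $1\times1$ tasks $(-\mu;u';v)$, $(-\mu;u;v')$ and $(-\mu;u';v')$. For each bundle and all $\alpha,\beta,a,b$ we create the shared task $(\mu\circ\mathbf 1_{a,b};\bar u_{\alpha,\beta};\bar v_{\alpha,\beta})$. As $|\cA||\cB|\le q^3$, the number of shared tasks is
\[
 \frac{M^2}{L(|\cA||\cB|)^{L-1}}\cdot(|\cA||\cB|)^{L+1}\le\frac{M^2q^6}{L}.
\]
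Multiplying~\eqref{eq:share} by $\mu$ gives the claimed decomposition.

For general sizes, cut both lists into batches of $M$ vectors. In each $1\times1$ task above, the first vector is a fixed linear function of the $u$-batch, the second is a fixed linear function of the $v$-batch, and the mask depends on neither. Evaluating these functions on all batches turns it into a task of size $n_1/M\times n_2/M$. The decomposition then holds for every pair of batches.
\end{proof}

\subsection{Building the Dictionary}

\begin{proof}[Proof of Lemma~\ref{lem:dict}]
Let $q=2^{\lceil40/\eta\rceil}$ and pad the vectors with zeros so that $D=q^p$. Set
\[
 \sigma=\lceil\eta p/12\rceil,\qquad L=q^{6+\lceil12(b+1)/\eta\rceil}.
\]
These choices give
\begin{equation}\label{eq:params}
 4^{5p}\le D^{\eta/4},\qquad q^{3\sigma}\le q^3D^{\eta/4},\qquad (q^6/L)^\sigma\le D^{-b-1}.
\end{equation}
Pad $n_1$ and $n_2$ to multiples of $M^{5p}=D^{O(1)}$. For large $c$ this at most doubles them.

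\emph{The recursion.} We start with the all-ones mask and shape $([p],[p])$, and apply Lemma~\ref{lem:step} recursively. A task is a \emph{stored leaf} if its path from the root has $\sigma$ shared steps. Otherwise it is a \emph{narrow leaf} if $|P|\le2$ or $|Q|\le1$. For every other task one of two cases applies:
\begin{enumerate}
\item $|P\cap Q|\ge2$. Take distinct singletons $I,J\subseteq P\cap Q$.
\item $|P\cap Q|\le1$, so $|P\setminus Q|\ge2$ and $|Q\setminus P|\ge1$. Take $I\subseteq P\setminus Q$ of size two and $J\subseteq Q\setminus P$ of size one.
\end{enumerate}
We make these choices by a fixed rule that depends only on the shape.

\emph{Depth.} Define the potential $\Phi=5|P\cap Q|+4|P\setminus Q|+3|Q\setminus P|$. A step affects only the positions in $I\cup J$. Their total contribution to $\Phi$ is as follows.
\begin{center}
\begin{tabular}{l|c|cccc}
 & $(P,Q)$ & $(P',Q)$ & $(P,Q')$ & $(P',Q')$ & shared\\
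\hline
Case 1 & 10 & 8 & 9 & 7 & 0\\
Case 2 & 11 & 5 & 10 & 10 & 0
\end{tabular}
\end{center}
Every step decreases $\Phi$, so the depth is at most $5p$. Each task has at most $4M^2$ children, so there are $D^{O(1)}$ tasks in total.

\emph{Counting.} The \emph{word} of a task is the sequence of the kinds of steps on its path, over an alphabet of size four. The word determines the shape and whether the task is a leaf. So the leaf words are prefix-free, and there are at most $4^{5p}$ of them. Fix a word with $e$ shared steps. By Lemma~\ref{lem:step}, the tasks with this word have at most $n_1n_2(q^6/L)^e$ products in total. The expansion of a single $u_i\circ v_j$ contains at most $q^{3e}$ of these products.

\emph{The dictionary.} We put all products of stored leaves into the dictionary. By~\eqref{eq:params} there are at most $4^{5p}n_1n_2D^{-b-1}\le n_1n_2/D^b$ of them. Computing them takes $O(n_1n_2)$ operations, since $b\ge1$.

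In a narrow leaf with $|P|\le2$ we have
\[
 \mu\circ u_i\circ v_j=\sum_{a\in[q]^P}u_i[a]\cdot(\mu\circ\mathbf 1_a\circ v_j),
\]
where $\mathbf 1_a$ indicates the indices with digits $a$ on $P$, and $u_i[a]$ is the common value of $u_i$ on them. We put the at most $q^2n_2$ vectors $\mu\circ\mathbf 1_a\circ v_j$ into the dictionary. Narrow leaves with $|Q|\le1$ are treated symmetrically. The number of these vectors, the cost of computing them, and the cost of constructing all tasks are each $(n_1+n_2)D^{O(1)}$. This is $O(n_1n_2/D^b)$ for large $c$.

Each $u_i\circ v_j$ is now a combination of at most $4^{5p}q^{3\sigma}q^2=O(D^{\eta/2})$ dictionary vectors. We find each term by following a path of length $O(\log D)$, and the paths do not depend on the entries. The total cost is $O(n_1n_2D^\eta)$.
\end{proof}

\subsection{Induction on the Arity}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
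Assume $\eta\le1$. For $h=1$ all outputs equal one sum of $D$ numbers, and $C=1$ works. Let $h\ge2$, and let $C'\ge1$ be an integer constant that works for $h-1$ and $\eta/2$. Let $c$ be the constant of Lemma~\ref{lem:dict} for $\eta/2$ and $b=C'$. Put $C=\max\{c,C'\}$.

Write $x=(i,j,z)$ with $z=(x_3,\dots,x_h)$. For each $z$, apply Lemma~\ref{lem:dict} to $u_i=A_2(i,z)$ and $v_j=A_1(j,z)$. With $O(ND^{\eta/2})$ operations in total, we obtain
\[
 A_1(j,z)\circ A_2(i,z)=\sum_{e\in E(i,j)}\lambda_e(i,j,z)\,w_e(z).
\]
The sets $E(i,j)\subseteq[G]$ have size $O(D^{\eta/2})$ and do not depend on $z$. For $e\in[G]$ let $K_e=\{(i,j):e\in E(i,j)\}$, and define
\[
 T_e((i,j),z)=\sum_{r=1}^D w_e(z)[r]\prod_{t=3}^h A_t(x_{-t})[r],\qquad (i,j)\in K_e .
\]
This is a product of $h-1$ arrays in the $h-1$ variables $(i,j),x_3,\dots,x_h$. Indeed, $w_e$ omits the first variable and $A_t$ omits $x_t$.

Pad each $K_e$ with dummy elements to size at least $D^{C'}$. The sizes then sum to $O(n_1n_2D^{\eta/2}+GD^{C'})=O(n_1n_2D^{\eta/2})$. So the $T_e$ have $O(ND^{\eta/2})$ entries in total. Their input arrays are no larger than their outputs, because every side is at least $D$. By induction we compute all $T_e$ with $O(ND^\eta)$ operations. The output at $(i,j,z)$ is $\sum_{e\in E(i,j)}\lambda_e(i,j,z)\,T_e((i,j),z)$.

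Finally, a sharing step increases absolute values by a factor of at most $L$, so a whole recursion increases them by a factor $D^{O(1)}$. A dictionary entry is, up to its mask, a product of at most two such numbers. As the induction has $h$ levels, the bound on the bit length follows.
\end{proof}

\subsection{From Protocols to Algorithms}

Let $X_1,\dots,X_k$ be lists of length $n$, and let $s\ge2$ be an integer. In a \emph{protocol} on input $x\in X_1\times\dots\times X_k$, player $i$ sees $x_{-i}$ and a public seed, uniform in a set $\Omega$. The players broadcast messages of fixed lengths in a fixed order. The seed and the transcript determine whether they accept. The protocol has \emph{size} $s^C$ if there are at most $s^C$ pairs of a seed and a transcript, and if each message and the final decision can be computed in time $s^C$.

Suppose that one list $X_i$ is split into $\lceil n/g\rceil$ groups of at most $g$ elements. A \emph{$g$-segment} is a set of tuples obtained by fixing $x_{-i}$ and letting $x_i$ range over one group.

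\begin{lemma}[Segment Sums]\label{lem:sums}
For all integers $k\ge2$ and $C\ge1$ there is a $C'$ such that the following holds for $n\ge s^{C'}$. Let $\alpha(x)$ be the acceptance probability of a protocol of size $s^C$, and let $g\le s^C$. For any choice of $i$, the sums of $\alpha$ over all $g$-segments can be computed deterministically in time $O(n^ks/g)$.
\end{lemma}
\begin{proof}
We use the standard decomposition into cylinder intersections~\cite{BNS92}. Let $\Pi$ be the set of accepting pairs of a seed and a transcript. For $\pi\in\Pi$, let $F_{\pi,j}(x_{-j})\in\{0,1\}$ indicate that every message of player $j$ in $\pi$ is the one prescribed by $x_{-j}$, the seed and the preceding messages. Then
\[
 |\Omega|\cdot\alpha(x)=\sum_{\pi\in\Pi}\prod_{j=1}^kF_{\pi,j}(x_{-j}).
\]
Replace the variable $x_i$ by the index of its group, and sum over $r=(\pi,\ell)\in\Pi\times[g]$. The $i$-th array has entries $F_{\pi,i}(x_{-i})$, which do not depend on the group. For $j\ne i$, the $j$-th array has entries $F_{\pi,j}(x_{-j})$, where $x_i$ is the $\ell$-th element of the group; the entry is $0$ if there is no such element. Up to the factor $|\Omega|$, the segment sums form the product of these $k$ arrays.

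Pad the inner dimension to $D=s^{2C}$ and apply Theorem~\ref{thm:thin} with $h=k$ and $\eta=1/(2C)$. All sides are at least $n/s^C$, which suffices for large $C'$. The product takes time $O((n^k/g)\cdot s)$. Filling the arrays takes time $O(n^{k-1}s^{3C})$, which is $O(n^k/g)$ for $C'\ge4C$.
\end{proof}

All protocols below have size $s^{O(1)}$, with an exponent depending only on $\psi$ and $\eps$. We set $s=\lfloor n^\gamma\rfloor$ and choose the constant $\gamma>0$ last, small enough for Lemma~\ref{lem:sums} to apply. Instances with $s<2$ have bounded $n$ and are solved by brute force.

\section{Exact Optimization}\label{app:exact}

In a vector instance, for all tuples $x,\hat x$ and every coordinate $y$, the function
\[
 \beta_y(S)=\begin{cases}1&\text{if }y\in U(x^S),\\0&\text{otherwise}\end{cases}
\]
is a box of $\psi$. If $\hat x$ is public and $i\in S$, then player $i$ knows $x^S$.

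\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:sparse} with $c=1$, it suffices to solve instances of weight $s$. Fix any reference $\hat x$. No box has full degree, so summing over $y$ gives
\[
 \Val(x)=-\sum_{\emptyset\ne S\subseteq[k]}(-1)^{|S|}\Val(x^S).
\]
For each $S\ne\emptyset$, let player $\min S$ announce $\Val(x^S)-V_0$. By~\eqref{eq:base} this takes $O(\log s)$ bits, and it determines $\Val(x)$. So for each of the $2ks+1$ possible values $v$, a deterministic protocol of size $s^{O(1)}$ accepts exactly the tuples of value $v$. Lemma~\ref{lem:sums} with $g=s^3$ decides in time $O(n^k/s^2)$ whether such a tuple exists. The total time is $O(n^k/s)$.
\end{proof}

\section{Approximation Algorithms for Maximization}\label{app:max}

\subsection{The Estimation Protocol}

We use the Chernoff bound for expander walks~\cite{Gil98}, applied to the explicit $8$-regular Margulis--Gabber--Galil expander on $\Z_P\times\Z_P$~\cite[Section~8]{HLW06}. It gives the following. Let $Z:\Z_P^2\to\{0,1\}$ and $0<\xi<1$. The average of $Z$ along a random walk of $\ell$ vertices with uniform start differs from $\Ex Z$ by more than $\xi$ with probability $O(e^{-c_0\xi^2\ell})$. The constants here, including $c_0>0$, are absolute.

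\begin{lemma}[Estimation Protocol]\label{lem:estimate}
Let $\Hbox(\psi)\le1$ and $0<\eps<1$, and consider a vector instance with $d\le s$. Suppose all players know a reference $\hat x$ and an integer $1\le\Lambda\le s$ with $\Val(x^S)\le\Lambda$ for all $S\ne\emptyset$. Then with $O(\log s)$ bits of communication and time $s^{O(1)}$ they can compute a number $\widetilde V$ such that
\[
 \Pr\bigl[\,|\widetilde V-\Val(x)|>\eps\Lambda/4\,\bigr]\le s^{-5}.
\]
The seed space has size $s^{O(1)}$ and depends only on $s$, $k$ and $\eps$.
\end{lemma}
\begin{proof}
Player $i$ knows the set $W_i=\bigcup_{S\ni i}U(x^S)$. Let $W=W_1\cup\dots\cup W_k$, so that $|W|\le2^k\Lambda$. Since no box has exactly one satisfying assignment, two facts hold:
\begin{itemize}
\item[(a)] $U(x)\subseteq W$. Indeed, for $y\in U(x)\setminus W$ only $S=\emptyset$ would satisfy $\beta_y$.
\item[(b)] If $y$ lies in $W_i$ for exactly one $i$, then $y\in U(x)$. Indeed, $\{i\}$ satisfies $\beta_y$ and no other nonempty set does, so $\emptyset$ must satisfy it too.
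\end{itemize}

\emph{One trial.} Let $\theta=\eps/(16\cdot4^k)$, and fix a prime $P=O(s)$ with $P\ge s/\theta$. Put $p=\lceil\theta P/\Lambda\rceil/P$, so that $\theta/\Lambda\le p\le2\theta/\Lambda$. Identify $Y$ with $[d]$. A pair $(a,b)\in\Z_P^2$ \emph{samples} $y$ if $(ay+b)\bmod P<pP$. A uniform pair samples the coordinates pairwise independently, each with probability $p$.

If no element of $W_i$ is sampled, player $i$ passes. Otherwise the player takes the least sampled $y\in W_i$ and reports $f_y$ and the letters $x_j[y]$ for $j\ne i$. This takes $O(1)$ bits. The result $Z$ of the trial is $0$ if nobody reports, and $1$ if exactly one player reports. If at least two players report, we complete the first report with the missing letter from the second, and let $Z$ be the value of the first report's table on these letters.

Let $N$ and $N'$ be the numbers of sampled elements of $W$ and of $U(x)$. By (a), $N'\le N$. If $N=0$, then $Z=N'=0$. If $N=1$, all reports concern the same coordinate, and $Z=N'$ by (b) or by direct evaluation. If $N\ge2$, then $|Z-N'|\le N\le N(N-1)$. Therefore
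\[
 |\Ex Z-p\Val(x)|\le\Ex[N(N-1)]\le p^2|W|^2\le p\cdot2\theta\,4^k\Lambda=p\eps\Lambda/8 .
\]

\emph{Repetition.} Run one trial for each vertex of a random expander walk of $\ell=O(\log s)$ vertices. There are $P^28^{\ell-1}=s^{O(1)}$ walks. For a suitable $\ell$, with probability at least $1-s^{-5}$ the average result $\bar Z$ is within $\eps\theta/8\le p\eps\Lambda/8$ of $\Ex Z$. We output $\widetilde V=\bar Z/p$.
\end{proof}

\subsection{The Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
\emph{Approximation scheme.} By Lemma~\ref{lem:dense} we may assume a vector instance with $d\le s$. Fix any reference $\hat x$. In time $O(n^{k-1}s)$, compute the largest value $\Lambda$ of a tuple that shares an entry with $\hat x$. If $\Lambda=0$, then $\OPT=0$ by fact (a) above. Otherwise we repeat the following round.

Consider the protocol that runs Lemma~\ref{lem:estimate} and accepts if $\widetilde V>(1+\eps/2)\Lambda$. Its acceptance probability satisfies $\alpha(x)\le s^{-5}$ if $\Val(x)\le\Lambda$, and $\alpha(x)\ge1/2$ if $\Val(x)\ge(1+\eps)\Lambda$. Compute its sums over all $s^3$-segments, in time $O(n^k/s^2)$.
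\begin{itemize}
\item If all sums are below $1/2$, then $\Lambda\le\OPT<(1+\eps)\Lambda$. We return $\Lambda$.
\item Otherwise take one segment with sum at least $1/2$. It contains a tuple of value above $\Lambda$, since otherwise its sum would be at most $s^{-2}<1/2$. We find that tuple in time $O(s^4)$ and raise $\Lambda$ to its value.
\end{itemize}
The integer $\Lambda$ increases and never exceeds $s$. So there are at most $s$ rounds, and the total time is $O(n^k/s)$.

\emph{Polynomial factor.} This part follows the idea of~\cite{BCFK22}. Let $\eps\le1$. By Lemma~\ref{lem:sparse} we may assume a vector instance of weight $\Delta=n^{\eps/2}$. If $V_0\ge2k\Delta$, then $V_0-k\Delta$ is a $3$-approximation by~\eqref{eq:base}. Otherwise $\OPT\le3k\Delta$, and we return $\min\{\OPT,1\}$. To compute it, we determine for each coordinate $y$ and each $i$ the letters that occur at $y$ in $X_i$, and test whether some combination satisfies $f_y$. The unlisted coordinates are handled once per table. This takes time $\tilde O(n\Delta)$, and the ratio is at most $3k\Delta\le n^\eps$ for large $n$.
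\end{proof}

\section{Approximation Algorithms for Minimization}\label{app:min}

Let $\Hbox(\psi)\le1$ and $0<\eps\le1/2$, and fix a vector instance with $d\le s$.

\subsection{Choosing the Reference}

Let $R_i\subseteq X_i$ be public nonempty sets. The players choose $\hat x_1\in R_1,\dots,\hat x_k\in R_k$ in this order. At their turn, player $i$ knows the \emph{context} $\kappa=(\hat x_1,\dots,\hat x_{i-1},x_{-i})$. For $z\in X_i$ define
\[
 F_\kappa(z)=\max_{S\subseteq[i-1]}\Val\bigl(\text{$x^S$ with its $i$-th entry replaced by $z$}\bigr).
\]
This function depends only on $\kappa$ and takes values in $\{0,\dots,s\}$. Player $i$ announces the first minimizer $\hat x_i$ of $F_\kappa$ in $R_i$, together with $v_i=F_\kappa(\hat x_i)$. Thus $v_i$ is the largest of the values $\Val(x^S)$ with $\max S=i$. Set
\[
 \Lambda(x)=\max_iv_i=\max_{S\ne\emptyset}\Val(x^S).
\]
The \emph{label} of $x$ is the least $i$ with $v_i=\Lambda(x)$. Everything so far is deterministic, and all players know $\hat x$, $\Lambda(x)$ and the label.

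If $\Lambda(x)=0$, the players reject. Otherwise they run Lemma~\ref{lem:estimate} and accept if $\widetilde V<(1-\eps/2)\Lambda(x)$. The acceptance probability satisfies
\begin{align}
 \alpha(x)&\le s^{-5}&&\text{if }\Val(x)\ge\Lambda(x),\label{eq:sound}\\
 \alpha(x)&\ge1/2&&\text{if }\Lambda(x)>0\text{ and }\Val(x)\le(1-\eps)\Lambda(x).\label{eq:complete}
\end{align}
Let $K=7\cdot2^{k-1}$. As long as all $|R_i|\le s^K$, this protocol has size $s^{O(1)}$.

\begin{lemma}[Reference Sets]\label{lem:refs}
In deterministic time $O(n^k/s)$ we can find nonempty sets $R_i$ with $|R_i|\le s^K$ and $\sum_x\alpha(x)\le2kn^k/s^5$.
\end{lemma}
\begin{proof}
Start with arbitrary singletons. For $z\in X_i$, let $w(i,z)$ be the sum of $\alpha(x)$ over all tuples $x$ with label $i$ and $x_i=z$. While some $w(i,z)$ exceeds $2n^{k-1}/s^5$, we add one such $z$ to $R_i$ and recompute all the sums. At termination, $\sum_x\alpha(x)=\sum_{i,z}w(i,z)\le2kn^k/s^5$.

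We bound the number of additions. Suppose that $x$ has label $i$ and $\Val(x)<\Lambda(x)$. For its context $\kappa$ at turn $i$,
\begin{equation}\label{eq:improve}
 F_\kappa(x_i)=\max\{\Val(x),v_1,\dots,v_{i-1}\}<\Lambda(x)=\min_{z'\in R_i}F_\kappa(z').
\end{equation}
Consider an addition of $z$ to $R_i$. By~\eqref{eq:sound}, the tuples with $\Val(x)\ge\Lambda(x)$ contribute at most $n^{k-1}/s^5$ to $w(i,z)$. So at least $n^{k-1}/s^5$ tuples with $x_i=z$ satisfy~\eqref{eq:improve}. Their contexts are distinct, because their $x_{-i}$ are. For each of these contexts, adding $z$ strictly decreases $\min_{R_i}F_\kappa$.

The sets only grow. Hence this minimum never increases, and it decreases at most $s$ times for each context. At any moment, the contexts that have occurred at turn $i$ number at most $n^{k-1}\prod_{j<i}|R_j|$. Therefore, at all times,
\[
 |R_i|\le1+s^6\prod_{j<i}|R_j|.
\]
By induction on $i$ we get $|R_i|\le s^{7\cdot2^{i-1}}\le s^K$. In particular there are $O(s^K)$ rounds.

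To compute the numbers $w(i,z)$ for one $i$, modify the protocol to reject whenever the label is not $i$. Apply Lemma~\ref{lem:sums} with $g=s^{K+2}$, grouping a list other than $X_i$. Then add up the sums of the segments with $x_i=z$. A round takes time $O(n^k/s^{K+1})$, so all rounds take time $O(n^k/s)$.
\end{proof}

\subsection{The Approximation Scheme}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
By Lemma~\ref{lem:dense} it suffices to treat the instance fixed above.
\begin{enumerate}
\item Compute $R_1,\dots,R_k$ by Lemma~\ref{lem:refs}.
\item Evaluate every tuple that has an entry $x_i\in R_i$ for some $i$.
\item Compute the sums of $\alpha$ over all $s^3$-segments. Evaluate every tuple in a segment whose sum is at least $1/2$.
\item Return the smallest value $V$ found.
\end{enumerate}
Step 2 takes time $O(n^{k-1}s^{K+1})$. In step 3 at most $4kn^k/s^5$ segments qualify, and each costs $O(s^4)$. The total time is $O(n^k/s)$ for small $\gamma$.

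Clearly $V\ge\OPT$. Let $x$ be optimal. The number $\Lambda(x)$ is the value of a tuple evaluated in step 2, so $V\le\Lambda(x)$. If $\OPT\ge(1-\eps)\Lambda(x)$, then $V\le(1+2\eps)\OPT$. Otherwise~\eqref{eq:complete} gives $\alpha(x)\ge1/2$, so step 3 evaluates $x$ and $V=\OPT$.
\end{proof}

\section{Hardness of Approximation}\label{app:hard}

\begin{lemma}[Embedding a Box]\label{lem:embed}
Let $\beta$ be a box of $\psi$. From $k$ lists of $n$ vectors in $\{0,1\}^d$ we can build, in time $O(nd)$, a structure of size $O(nd)$ in which $\Val(x)=\sum_y\beta(x_1[y],\dots,x_k[y])$ for all $x$.
\end{lemma}
\begin{proof}
Create one object for each vector and each coordinate. Give the objects the colors that define the table of $\beta$. Give a pair $(x_i,y)$ the letter $a_i^z$, where $z$ is the bit of $x_i$ at $y$. These requirements concern distinct potential records, since the parts are disjoint. Insert no other records, so that all crossing atoms are false.
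\end{proof}

If $\Hbox(\psi)=2$, then after exchanging $a_i^0$ and $a_i^1$ where necessary, $z_1\wedge\dots\wedge z_k$ is a box. In that case Lemma~\ref{lem:embed} makes $\Val$ the inner product. We also need the following known gap reduction.

\begin{lemma}[{\cite{Rub18,Chen18,KLM19}, see~\cite[Appendix~I.1]{BCFK22}}]\label{lem:gap}
For all $k\ge2$, $c>0$ and $0<\gamma\le1$ there is a constant $c'\ge1$ such that the following holds for every $\tau\ge2$. A $k$-OV instance with $n$ vectors per list in dimension $c\log n$ can be transformed into a number $T\ge c\log n$ and $n^\gamma$ instances of $k$-MaxIP, with $n$ vectors per list in dimension $d\le\tau^{c'}\log n$. If there is an orthogonal tuple, some instance has optimum at least $T$. Otherwise all have optimum at most $T/\tau$. The transformation takes time $\tilde O(n^{1+\gamma}d)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
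We may assume $\delta<1$. Item 1 follows directly from Lemma~\ref{lem:embed}. For the other items, we suppose that the algorithm exists for every $\eps>0$. We then solve $k$-OV in dimension $c\log n$ in time $\tilde O(n^{k-\delta/2})$ for every $c$, using Lemma~\ref{lem:gap} with $\gamma=\delta/4$.

\emph{Item 2.} Take $\tau=n^{\delta/(8kc')}$. For large $n$, Lemma~\ref{lem:embed} turns the $k$-MaxIP instances into structures of size $m\le n^{1+\delta/(4k)}\le n^2$. For $\eps=\delta/(32kc')$ we have $m^\eps\le\sqrt\tau$, so an $m^\eps$-approximation separates the two cases. The time is $O(n^\gamma m^{k-\delta})\le O(n^{k-\delta/2})$.

\emph{Item 3.} There is a box $\beta$ of full degree; note that a box with one satisfying assignment has full degree. Take $\tau=2$. Let $H\subseteq\{0,1\}^k$ be the set of strings of even weight or the set of strings of odd weight. Replace each coordinate of a $k$-MaxIP instance by $2^{2k-1}$ coordinates, one for each $(e,e')\in H\times\{0,1\}^k$. On this coordinate, a vector from list $i$ gets the bit $e_i$ if its old bit was $1$, and $e'_i$ otherwise.

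Let $(e,e')$ be uniform. If the $k$ old bits are all $1$, the new bits are uniform on $H$. Otherwise they are uniform on $\{0,1\}^k$. Since $\beta$ has full degree, its averages under these two distributions differ, and the choice of $H$ controls the sign of the difference. Hence Lemma~\ref{lem:embed} gives a structure of size $O(n\log n)$ with
\[
 \Val(x)=ad+b\sum_yx_1[y]\cdots x_k[y]
\]
for integer constants $a$ and $b\ne0$. We choose $b>0$ for maximization and $b<0$ for minimization. The two cases of Lemma~\ref{lem:gap} are separated by at least $T/2=\Omega(\log n)$, and all values are at most $4^kd=O(\log n)$. So a $(1+\eps)$-approximation distinguishes them for a small constant $\eps$. The time is $\tilde O(n^{\gamma+k-\delta})$.
\end{proof}

\section{Results Without a Hypothesis}\label{app:converse}

Consider a vector instance of a minimization problem, and fix $0<\eps<1$. A \emph{test} with threshold $t$, dimension $D$ and error $\zeta$ is a random choice of maps $X_i\to\{0,1\}^D$, one for each $i$. A tuple \emph{passes} if its image is orthogonal. We require that a tuple of value at most $t$ passes with probability at least $1-\zeta$, and that a tuple of value at least $(1+\eps)t$ passes with probability at most $\zeta$.

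\begin{lemma}[Amplification]\label{lem:amplify}
For all $k$ and $0<\delta<1$ there is a $\zeta>0$ with the following property. Let $d\le n$, and suppose that there is a test of dimension $D$ and error $\zeta$ for every $t\in[1/2,2d]$. Then we can compute a $(1+\eps)^2$-approximation, with probability $1-o(1)$, by drawing $\tilde O(n^{\delta/4})$ tests and solving $\tilde O(n^{\delta/4})$ instances of $k$-OV in dimension $O(D\log n)$.
\end{lemma}
\begin{proof}
Fix $t$ and concatenate $r=\lceil(k+2)\log n/\log(1/\zeta)\rceil$ independent tests. A tuple of value at least $(1+\eps)t$ passes all of them with probability at most $n^{-k-2}$. A tuple of value at most $t$ does so with probability at least $(1-\zeta)^r$, which is $\Omega(n^{-\delta/4})$ for small $\zeta$. Draw $O(n^{\delta/4}\log n)$ such $k$-OV instances, and call $t$ \emph{successful} if one of them has an orthogonal tuple. With probability $1-O(1/n)$, the threshold is successful if $\OPT\le t$, and unsuccessful if $\OPT\ge(1+\eps)t$.

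Try $t=(1+\eps)^j/2$ for $j=0,1,\dots$, up to the first threshold that is at least $d$. For the first successful $t$, return $\lfloor(1+\eps)t\rfloor$. This is at least $\OPT$. It is $0$ if $j=0$, and for $j>0$ we have $\OPT>t/(1+\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
By Theorems~\ref{thm:max} and~\ref{thm:min} we may assume $\Hbox(\psi)=2$. Suppose that $\Opt(\psi)$ has a $c$-approximation in time $O(m^{k-\delta})$, with $\delta<1$. By Lemma~\ref{lem:embed}, we can $c$-approximate the maximum (respectively, minimum) inner product in dimension $D$ in time $O((nD)^{k-\delta})$. By Lemma~\ref{lem:dense} it suffices to treat vector instances with $d\le n^\gamma$, for a $\gamma$ of our choice.

\emph{Maximization.} Introduce a coordinate $(y,a)$ for each $y$ and each $a\in f_y^{-1}(1)$. Let $x_i$ have a $1$ there exactly if $x_i[y]=a_i$. The inner product of the new vectors is $\Val(x)$. Their $j$-th tensor powers have dimension $O(d^j)$ and inner product $\Val(x)^j$. Taking the $j$-th root of a $c$-approximation gives a $c^{1/j}$-approximation. Choose $j$ with $c^{1/j}\le1+\eps$, and $\gamma=\delta/(2kj)$. The time is $O(n^{k-\delta/2})$.

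\emph{Minimization.} The assumed algorithm decides $k$-OV, so we construct tests for Lemma~\ref{lem:amplify}. Let $\lambda$ be a large constant and $j=\lceil(1+\eps/2)\lambda\rceil$. Draw $\lceil\lambda d/t\rceil=O(d)$ coordinates independently and uniformly. A tuple $x$ should pass if fewer than $j$ draws lie in $U(x)$. The number of such draws is binomial. Its mean is at most $\lambda+2$ if $\Val(x)\le t$, and at least $(1+\eps)\lambda$ if $\Val(x)\ge(1+\eps)t$. By the Chernoff bound, the error is at most $\zeta$ for large $\lambda$.

To express passing as orthogonality, introduce a coordinate for each set of $j$ draws and each choice of satisfying letters at these draws. A vector has a $1$ there exactly if its own letters agree with this choice. The dimension is $O(d^j)$. With $\gamma=\delta/(4kj)$, Lemma~\ref{lem:amplify} takes time $\tilde O(n^{\delta/4}(nd^j)^{k-\delta})\le\tilde O(n^{k-\delta/2})$.
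\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Suppose that, for some $0<\delta<1$ and every $c$, $k$-OV in dimension $c\log n$ can be solved in time $O(n^{k-\delta})$. In Minimum $k$-XOR, $\Val(x)$ is the Hamming weight of $x_1\oplus\dots\oplus x_k$. Pad the lists with duplicates to length $n=m$, so that $d\le n$.

We build tests from the parity sketches of~\cite{KOR00}. Draw $\lambda$ independent subsets of $Y$, each containing every coordinate independently with probability $(1-e^{-1/t})/2$. (Rounding this probability to $O(\log m)$ bits has a negligible effect.) For every vector, record its parity on each subset. This takes time $O(m)$. For one subset, the XOR of the $k$ recorded bits is $1$ with probability
\[
 \tfrac12\bigl(1-e^{-\Val(x)/t}\bigr).
\]
This is at most $(1-e^{-1})/2$ if $\Val(x)\le t$, and at least $(1-e^{-1-\eps})/2$ if $\Val(x)\ge(1+\eps)t$. Let a tuple pass if the fraction of subsets with XOR $1$ is below the midpoint of these two numbers. For a large constant $\lambda$ the error is at most $\zeta$.

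Passing depends only on the $k\lambda$ recorded bits. It is therefore an orthogonality condition in dimension at most $2^{k\lambda}$, with one coordinate for each failing pattern. So the instances in Lemma~\ref{lem:amplify} have dimension $O(\log n)$. For every $\eps$ we obtain a $(1+\eps)^2$-approximation in time $\tilde O(m^{k-3\delta/4})$.
\end{proof}

\end{document}
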